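# A short proof that noncrossing partitions index the cluster fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brady and Watt attached a cone $F(w)$ to each noncrossing partition $w$ of a finite real reflection group. They proved that these cones are the maximal cones of a complete simplicial fan linearly isomorphic to the cluster fan. We give a short, uniform proof using linear algebra and one sign rule for positive roots. A greedy algorithm finds a cone $F(w)$ containing any given vector, and this replaces the counting theorem used in the original proof. We do not assume that the cluster cones form a fan.

## 1. Introduction

### The theorem

Let $W$ be a finite real reflection group of rank $n$ acting on $V=\mathbb R^n$. Let $\Phi$ be its set of unit roots, $\Phi^+$ a positive system, and $\alpha_1,\dots,\alpha_n$ the simple roots. Let $\omega_1,\dots,\omega_n$ be the dual basis, so $\omega_i\cdot x$ is the coefficient of $\alpha_i$ in $x$. Write $R_\beta$ for the reflection in a root $\beta$, and put
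$$s_i=R_{\alpha_i},\qquad c=s_1\cdots s_n .$$

For $w\in W$, let $\ell(w)$ be the least number of reflections with product $w$, and let $M(w)=\operatorname{im}(1-w)=\operatorname{Fix}(w)^\perp$. The set of *noncrossing partitions* is
$$NC=\{w\in W:\ \ell(w)+\ell(w^{-1}c)=\ell(c)\}.$$
Since $cw^{-1}$ is conjugate to $w^{-1}c$, we have $w\in NC$ if and only if $cw^{-1}\in NC$.

The parabolic subgroup determined by $w$ has root system $\Phi\cap M(w)$. Let $\Pi(w)$ be its simple system contained in $\Phi^+$. For $w\in NC$, define
$$F(w)=\{x\in V:\ x\cdot\delta\le0\ \text{ for }\delta\in\Pi(w),\quad x\cdot\theta\ge0\ \text{ for }\theta\in\Pi(cw^{-1})\}.$$

We call $c$ *bipartite* if, for some $a$, each of $I_+=\{1,\dots,a\}$ and $I_-=\{a+1,\dots,n\}$ indexes mutually orthogonal simple roots. Then $c=c_+c_-$, where $c_\pm=\prod_{i\in I_\pm}s_i$. Define involutions $\tau_\pm$ of $\Phi_{\ge-1}=\Phi^+\cup\{-\alpha_1,\dots,-\alpha_n\}$ by
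$$\tau_\pm\beta=\begin{cases}\beta&\text{if }\beta=-\alpha_i\text{ with }i\in I_\mp,\\ c_\pm\beta&\text{otherwise.}\end{cases}$$
*Compatibility* is the symmetric relation on distinct elements of $\Phi_{\ge-1}$ defined by the following two properties ([FZ, §3.1]; see [FR, §2] for noncrystallographic groups).

- **(C1)** $-\alpha_i$ is compatible with $\gamma$ if and only if $\omega_i\cdot\gamma=0$.
- **(C2)** Compatibility is invariant under $\tau_+$ and $\tau_-$.

The *cluster fan* is the collection of cones spanned by sets of pairwise compatible roots.

**Theorem.**

1. *For every ordering of the simple roots, the cones $F(w)$, $w\in NC$, are distinct and are the maximal cones of a complete simplicial fan.*
2. *If $c$ is bipartite, the linear isomorphism $2(1-c)^{-1}c_+$ maps the cluster fan onto this fan.*

For bipartite $c$, this is the main theorem of Brady and Watt [BW10, Theorem 1.1].

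### Previous work

The proof in [BW10] rests on two earlier papers. It uses the model of the cluster complex built in [BW08], and the description of first and last facets of its subcomplexes in [ABMW, §3]. From these it constructs an injection from clusters to $NC$. Surjectivity comes from the theorem that the two sets have the same size [ABMW, Theorem 6.4]. The fan property is inherited from the cluster fan, where it is due to Fomin and Zelevinsky [FZ].

There are several other approaches to this fan and to the underlying bijection.

- Reading [Re] and Reading and Speyer [RS09, RS11] use sortable elements and Cambrian congruences, for arbitrary $c$. The linear isomorphism between the bipartite cluster and Cambrian fans is in [RS09]. Subword complex treatments are in [PS, STW].
- For crystallographic types, Ingalls and Thomas [IT] and Speyer and Thomas [ST, Theorem 1.4] use representation theory. The latter theorem characterizes the sets of wall normals.
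- Biane and Josuat-Vergès [BJ, Theorem 8.1] extend the bijection of [ABMW] to arbitrary $c$, using two auxiliary partial orders. Their bijection is the one used in the recent paper [BGST].

### What is new

The contribution is the proof. It uses no sortable elements, subword complexes, representations, lattice theory, enumeration or classification. Each substantial input of [BW10] is replaced by a short direct argument.

| Input of [BW10] | Replacement |
|---|---|
| Clusters and $NC$ are equinumerous | A greedy algorithm (Step 1) |
| Cluster cones form a fan | Pairing a linear relation with its smallest root (Step 2) |
| First and last facets; forward and backward vertices | Two chains of inequalities between roots (Lemma 4 and Step 3) |
| The model of the cluster complex | A direct check of (C1) and (C2) (§5) |

The first two inputs become corollaries.

Several ingredients are borrowed, and all are proved below. The Euler form, exceptional sequences, the roots $p_i,q_i$ and the map $\nu$ come from quiver representations, where the last three correspond to projectives, injectives and $g$-vectors. For the circle of ideas in §2, see [IT, IS, HK]. The order on roots goes back to Steinberg [St], and versions of the sign rule appear in [BW08, RS11]. Increasing factorizations are studied in [BW08, ABW]. The operator $\mu$ and the formula for the rays of $F(w)$ are from [BW08, BW10].

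### Standard facts used

Besides the existence and uniqueness of simple systems, we use two facts.

- The reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$ [Hu, Proposition 1.4].
- **Carter's lemma** [Ca]: $\ell(w)=\dim M(w)$, and $M(w)$ is spanned by roots.

We recall the proof of the second. Clearly $M(R_{\beta_1}\cdots R_{\beta_k})\subseteq\operatorname{span}(\beta_1,\dots,\beta_k)$, so it suffices to show $\ell(w)\le\dim M(w)$. The pointwise stabilizer of a subspace is generated by reflections [Hu, Theorem 1.12]. So if $w\ne1$, then $M(w)$ contains a root $\beta=x-wx$. Since $|x|=|wx|$, the element $R_\beta w$ fixes $x$ as well as $\operatorname{Fix}(w)$. Now use induction on $\dim M(w)$.

## 2. The Euler form

Until §5, the ordering of the simple roots is arbitrary. Define a bilinear form on $V$ by
$$\langle\alpha_i,\alpha_j\rangle=\begin{cases}0&i<j,\\ 1&i=j,\\ 2\,\alpha_i\cdot\alpha_j&i>j.\end{cases}$$
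Then
$$\langle x,y\rangle+\langle y,x\rangle=2\,x\cdot y.\tag{1}$$
In particular, $\langle\beta,\beta\rangle=1$ for every root $\beta$.

A sequence of roots $\beta_1,\dots,\beta_k$ is *exceptional* if $\langle\beta_i,\beta_j\rangle=0$ for all $i<j$. Such a sequence is linearly independent, because the matrix $(\langle\beta_i,\beta_j\rangle)$ is unitriangular. The *product* of a sequence of roots is $v=R_{\beta_1}\cdots R_{\beta_k}$. We also attach to the sequence the roots
$$p_i=R_{\beta_1}\cdots R_{\beta_{i-1}}\beta_i,\qquad q_i=R_{\beta_k}\cdots R_{\beta_{i+1}}\beta_i .$$
They satisfy $p_i=-vq_i$.

**Lemma 1.** *Let $\beta_1,\dots,\beta_k$ be exceptional, with span $U$ and product $v$, and let $y\in U$.*

(a) *$\langle vx,y\rangle=-\langle y,x\rangle$ for all $x\in V$.*

(b) *The coefficient of $\beta_i$ in $y$ is $\langle p_i,y\rangle=\langle y,q_i\rangle$.*

*Proof.* By linearity we may take $y=\beta_j$.

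(a) Put $z=R_{\beta_{j+1}}\cdots R_{\beta_k}x$. Then $vx-R_{\beta_j}z$ is a combination of the $\beta_i$ with $i<j$, and $z-x$ is a combination of those with $i>j$. Using (1),
$$\langle vx,\beta_j\rangle=\langle R_{\beta_j}z,\beta_j\rangle=\langle z,\beta_j\rangle-2\,z\cdot\beta_j=-\langle\beta_j,z\rangle=-\langle\beta_j,x\rangle .$$

(b) By (a), $\langle p_i,\beta_j\rangle=\langle\beta_j,q_i\rangle$. The left side is $1$ for $j=i$ and $0$ for $j>i$, since $p_i\in\beta_i+\operatorname{span}(\beta_1,\dots,\beta_{i-1})$. The right side is $0$ for $j<i$, since $q_i\in\operatorname{span}(\beta_i,\dots,\beta_k)$. ∎

Applying (a) to $\alpha_1,\dots,\alpha_n$ gives
$$\langle cx,y\rangle=-\langle y,x\rangle\qquad(x,y\in V).\tag{2}$$
With (1), this yields $\langle(1-c)x,y\rangle=2\,x\cdot y$. Hence $1-c$ is invertible, $\ell(c)=n$, the form is nondegenerate, and
$$\langle x,y\rangle=\mu x\cdot y,\qquad\text{where }\mu=2(1-c)^{-1}.\tag{3}$$
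Applying (b) to $\alpha_1,\dots,\alpha_n$ now gives
$$\mu(s_1\cdots s_{i-1}\alpha_i)=\omega_i\qquad(1\le i\le n).\tag{4}$$

**Lemma 2.**

(a) *A sequence of $n$ roots is exceptional if and only if its product is $c$.*

(b) *If an exceptional sequence has span $U$ and product $v$, then $v\in NC$, $M(v)=U$, and*
$$M(cv^{-1})=\{x\in V:\langle x,U\rangle=0\}.$$

*Proof.* (a) If the sequence is exceptional with product $v$, then Lemma 1(a) and (2) give $\langle vx,y\rangle=\langle cx,y\rangle$ for all $x,y$. So $v=c$.

Conversely, suppose $\beta_1,\dots,\beta_n$ has product $c$. These roots span $M(c)=V$, so they form a basis. Define a second bilinear form by the same recipe as the first, with $\beta_i$ in place of $\alpha_i$. The sequence is exceptional for the second form. The derivation of (3) applies to that form verbatim, so the two forms coincide.

(b) We have $\operatorname{im}(1-v)\subseteq U$. By Lemma 1(a) and (2),
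$$M(cv^{-1})=\operatorname{im}(v-c)\subseteq\{x:\langle x,U\rangle=0\},$$
and the last space has dimension $n-\dim U$. Since $(1-v)+(v-c)=1-c$ has rank $n$, both inclusions are equalities. Carter's lemma then gives $v\in NC$. ∎

## 3. An order on the positive roots

Extend the indices of $s_i,\alpha_i,\omega_i$ periodically modulo $n$, and put $g_t=s_1\cdots s_t$. Thus $g_0=1$ and $g_{t+n}=cg_t$.

For $\beta\in\Phi^+$, let $t(\beta)$ be the least $t\ge1$ such that $g_t^{-1}\beta$ is negative. Such a $t$ exists: the sum of the $c$-orbit of $\beta$ is fixed by $c$, hence is zero, so the orbit contains a negative root. For $t=t(\beta)$ we have
$$\beta=g_{t-1}\alpha_t,\qquad \mu\beta=g_{t-1}\omega_t.\tag{5}$$
The first equality holds because $\alpha_t$ is the only positive root that $s_t$ makes negative. For the second, the identity $\mu g_{t-1}\alpha_t=g_{t-1}\omega_t$ is (4) when $t\le n$, since then $g_{t-1}$ fixes $\omega_t$. It extends to all $t$ because $\mu$ commutes with $c$.

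By (5), $t(\beta)$ determines $\beta$. We order $\Phi^+$ totally by declaring $\beta<\gamma$ when $t(\beta)<t(\gamma)$.

**Lemma 3 (sign rule).** *If $\beta<\gamma$, then $\langle\beta,\gamma\rangle\ge0\ge\langle\gamma,\beta\rangle$.*

*Proof.* Let $t=t(\beta)$. By (5), $2\beta-\mu\beta=g_{t-1}(2\alpha_t-\omega_t)=-g_t\omega_t$. So (1), (3) and (5) give
$$\langle\beta,\gamma\rangle=\omega_t\cdot g_{t-1}^{-1}\gamma,\qquad \langle\gamma,\beta\rangle=-\,\omega_t\cdot g_t^{-1}\gamma.\tag{6}$$
The roots $g_{t-1}^{-1}\gamma$ and $g_t^{-1}\gamma$ are positive, because $t<t(\gamma)$. ∎

Equivalently, for any positive roots, $\langle\beta,\gamma\rangle>0$ forces $\beta\le\gamma$, and $\langle\beta,\gamma\rangle<0$ forces $\gamma<\beta$.

Call a positive root a *candidate* for an exceptional sequence if putting it in front leaves the sequence exceptional. By Lemma 2(b), the candidates for a sequence with product $v$ are the positive roots in $M(cv^{-1})$. By Carter's lemma, there is a candidate whenever the length is less than $n$. When a candidate is put in front, it ceases to be a candidate, and no new candidates appear.

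**Lemma 4.**

(a) *Let $\beta_1<\dots<\beta_k$ be an exceptional sequence of positive roots with product $v$. Then $p_i$ and $q_i$ are positive, $p_i\le\beta_i\le q_i$, and $\Pi(v)=\{\beta_1,\dots,\beta_k\}$.*

(b) *Every $v\in NC$ is the product of such a sequence.*

*Proof.* (a) For $i<j$, the sign rule gives $2\,\beta_i\cdot\beta_j=\langle\beta_j,\beta_i\rangle\le0$. So applying $R_{\beta_j}$ to a nonnegative combination of the other $\beta$'s adds a nonnegative multiple of $\beta_j$. Hence $p_i$ and $q_i$ are positive. Since $\langle p_i,\beta_i\rangle=\langle\beta_i,q_i\rangle=1$, the sign rule gives $p_i\le\beta_i\le q_i$.

The $\beta_i$ form a basis of $M(v)$. The coefficient of $\beta_i$ in a positive root $\gamma\in M(v)$ is $\langle p_i,\gamma\rangle=\langle\gamma,q_i\rangle$. If it were negative, we would have $q_i<\gamma<p_i$, contradicting $p_i\le q_i$. So the $\beta_i$ form the simple system $\Pi(v)$.

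(b) Concatenate shortest reflection factorizations of $v$ and $v^{-1}c$. By Lemma 2(a), their roots form an exceptional sequence. Keep only its final part, with product $v^{-1}c$. Repeatedly put the largest candidate in front until the length is $n$. Each chosen root is smaller than the one chosen before, so the new roots, read from left to right, form an increasing exceptional sequence. The whole sequence has product $c$, so the new part has product $v$. ∎

## 4. Proof of part 1

### Step 1. The cones $F(w)$ cover $V$.

Let $x\in V$. Start with the empty sequence. As long as some candidate $\delta$ has $x\cdot\delta<0$, put the largest such candidate in front.

The result is an increasing exceptional sequence. Its product $w$ lies in $NC$ by Lemma 2(b), and its terms form $\Pi(w)$ by Lemma 4(a). Thus $x\cdot\delta<0$ for all $\delta\in\Pi(w)$. Since the process has stopped, $x\cdot\theta\ge0$ for every positive root $\theta\in M(cw^{-1})$. Hence $x\in F(w)$.

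### Step 2. A simplicial fan.

Define $\nu:\Phi_{\ge-1}\to V$ by
$$\nu(\beta)=\mu\beta\quad(\beta\in\Phi^+),\qquad \nu(-\alpha_i)=-\omega_i .$$
Call a set $K\subseteq\Phi_{\ge-1}$ *rigid* if
$$\nu(\beta)\cdot\gamma\ge0\qquad\text{for all }\beta\in K\text{ and }\gamma\in K\cap\Phi^+ .$$
Subsets of rigid sets are rigid. Let $C(K)$ be the cone spanned by $\nu(K)$.

Suppose $K$ and $K'$ are disjoint rigid sets and
$$\sum_{\beta\in K}a_\beta\,\nu(\beta)=\sum_{\beta\in K'}b_\beta\,\nu(\beta),$$
with all coefficients positive. We claim that $K=K'=\emptyset$.

If $K\cup K'$ contains a positive root, let $\gamma$ be the smallest one, say $\gamma\in K$. Take the dot product of both sides with $\gamma$. The left side gives at least $a_\gamma>0$, by rigidity. The right side gives at most $0$, by the sign rule and because $-\omega_i\cdot\gamma\le0$. This is impossible, so only negative simple roots occur. The claim then follows from the independence of the $\omega_i$.

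Applied to the positive and negative parts of a linear relation, the claim shows that the vectors $\nu(\beta)$, $\beta\in K$, are independent when $K$ is rigid. Applied to two nonnegative expansions of one vector, after cancelling common terms, it shows that
$$C(K)\cap C(K')=C(K\cap K')$$
for all rigid $K,K'$. So the cones $C(K)$, for $K$ rigid, form a simplicial fan $\Sigma$.

### Step 3. Each $F(w)$ is an $n$-dimensional cone of $\Sigma$.

Let $w\in NC$ and $u=cw^{-1}$. By Lemma 4, listing $\Pi(u)$ and $\Pi(w)$ in increasing order gives exceptional sequences $(\theta_i)$ and $(\delta_j)$ with products $u$ and $w$. Let
$$p_i,q_i\in\Phi^+\cap M(u),\qquad p'_j,q'_j\in\Phi^+\cap M(w)$$
be the roots attached to these two sequences, and put
$$r_j=-up'_j=cq'_j .$$

The sequence $(\theta_i)$ followed by $(\delta_j)$ has length $n$ and product $c$, so it is exceptional. Its attached $p$-roots are the $p_i$ followed by the $up'_j=-r_j$. By Lemma 1(b) and (3), the vectors $\mu p_i,\mu r_j$ form the basis dual to $\theta_i,-\delta_j$. They therefore generate the cone $F(w)$.

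If $r_j$ is negative, then $-r_j$ is positive while $g_n^{-1}(-r_j)=-q'_j$ is negative. So $t=t(-r_j)\le n$, and $\mu r_j=-\omega_t=\nu(-\alpha_t)$ by (4) and (5). Hence the generators of $F(w)$ form a set $\nu(K)$, where $K$ consists of the $p_i$, the positive $r_j$, and some negative simple roots. The following three inequalities show that $K$ is rigid.

**(i)** *Every $x\in F(w)$ has $x\cdot p_i\ge0$.* Indeed, $p_i$ is a positive root in $M(u)$.

**(ii)** *$\mu r_i\cdot r_j\ge0$.* By (2), this number equals $-\mu r_j\cdot q'_i$. It is nonnegative because $\mu r_j\in F(w)$ and $q'_i$ is a positive root in $M(w)$.

**(iii)** *$\mu p_i\cdot r_j\ge0$ when $r_j$ is positive.* We drop the subscripts. Since $\langle M(u),M(w)\rangle=0$, we have $\langle q,p'\rangle=0$ and $\langle r,p\rangle=-\langle p,q'\rangle=0$. Also $p=-uq$ and $r=-up'$, and $u$ is orthogonal. So (1) gives
$$\langle p,r\rangle=2\,p\cdot r=2\,q\cdot p'=\langle p',q\rangle .$$
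If this number were negative, the sign rule and Lemma 4(a) would give
$$r<p\le q<p'\le q' .$$
But $\langle r,q'\rangle=\langle cq',q'\rangle=-1$ by (2), so $q'<r$. This is a contradiction.

### Conclusion.

By Step 1, a relative interior point of any cone of $\Sigma$ lies in some $F(w)$. By Steps 2 and 3, that cone is a face of $F(w)$. So $\Sigma$ is complete, and its maximal cones are exactly the $F(w)$.

Finally, $F(w)$ determines $w$. The negative roots among its inward unit normals form $-\Pi(w)$, and $w$ is the product of $\Pi(w)$ in increasing order. ∎

## 5. Proof of part 2

Now let $c=c_+c_-$ be bipartite.

**A set is rigid if and only if its elements are pairwise compatible.** Rigidity is also a condition on pairs, so it suffices to consider two distinct roots. If one of them is a negative simple root, the two conditions agree by (C1).

Let $\beta<\gamma$ be positive, and put $t=t(\beta)$. By the sign rule and (6), the pair is rigid exactly when
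$$\omega_t\cdot g_t^{-1}\gamma=0.\tag{7}$$
Cut the sequence $s_1,s_2,\dots$ into consecutive blocks with products $c_+,c_-,c_+,\dots$. Let $T$ be the last index of the block containing the index $t$. The images of both roots stay positive up to the start of this block, and $\tau_\pm$ agrees with $c_\pm$ on positive roots. So applying $\tau_+,\tau_-,\tau_+,\dots$, once for each block through this one, carries $\beta,\gamma$ to $g_T^{-1}\beta,\ g_T^{-1}\gamma$.

The reflections $s_{t+1},\dots,s_T$ fix both $\alpha_t$ and $\omega_t$. Therefore
$$g_T^{-1}\beta=-\alpha_t,\qquad \omega_t\cdot g_T^{-1}\gamma=\omega_t\cdot g_t^{-1}\gamma .$$
By (C1) and (C2), compatibility of $\beta$ and $\gamma$ is also equivalent to (7).

**For every $\beta\in\Phi_{\ge-1}$, we have $\mu c_+\beta=\nu(\tau_+\beta)$.** If $\tau_+\beta$ is positive, it equals $c_+\beta$, and the identity is the definition of $\nu$. If $\tau_+\beta=-\alpha_i$, then either $\beta=\alpha_i$ with $i\in I_+$, or $\beta=-\alpha_i$ with $i\in I_-$. In both cases $c_+\beta=-s_1\cdots s_{i-1}\alpha_i$, so $\mu c_+\beta=-\omega_i$ by (4).

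Thus the linear isomorphism $\mu c_+$ maps the cone spanned by a compatible set $K$ onto $C(\tau_+K)$. By (C2), $\tau_+$ permutes the compatible sets, and these are the rigid sets. Hence $\mu c_+$ maps the cluster fan onto $\Sigma$. ∎

**Corollary.** *The cluster fan is a complete simplicial fan, and its maximal cones are in bijection with $NC$.*
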